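\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\dx}{\,\mathrm{d}x}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The third and fourth moments in the divisor problem]{A short proof of the third and fourth moment formulas in the divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11N37}
\keywords{Dirichlet divisor problem, power moments, sums of square roots}

\begin{abstract}
For the error term $\D(x)$ in Dirichlet's divisor problem we give a short proof of
\[
\int_1^X(\D(x)-\tfrac14)^3\dx=C_3X^{7/4}+O_\e(X^{7/5+\e})
\]
and
\[
\int_1^X\D^4(x)\dx=C_4X^2+O_\e(X^{13/7+\e}).
\]
The first formula is that of Ivi\'c and Sargos, with a necessary constant $\frac14$ restored. The second sharpens their exponent $\frac{23}{12}$, and also Kong's $\frac{15}{8}$. Their theorem on short intervals follows as well. All of this is deduced from Vorono\"\i's formula by means of one elementary counting lemma.
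\end{abstract}

\maketitle

\section{Introduction and statement of results}

With $d(n)$ the number of divisors of $n$ and $\gamma$ Euler's constant, put
\[
\D(x)=\sum_{n\le x}d(n)-x(\log x+2\gamma-1). \tag{1.1}
\]
K.-M. Tsang [9] evaluated the integrals of $\D^3(x)$ and $\D^4(x)$ over $[1,X]$, with the exponents $47/28$ and $45/23$ in the error terms. A. Ivi\'c and P. Sargos [3] gave the exponents $7/5$ and $23/12$. The value $7/5$ was also found by Tsang, Y.-K. Lau [5] and W. Zhai (see [3] and [10]). For the fourth power Zhai [10] reached $53/28$ by adding a theorem of O. Robert and P. Sargos [8] to the lemmas of [3]. K.-L. Kong [4] obtained $15/8$ (see also [6]), which is the best value listed in the recent survey [11].

Our purpose is to prove the three theorems of [3] in a simpler way. Write $g(n)=d(n)n^{-3/4}$. For $k=2,3,4$ let $c_k$ be the sum of $g(n_1)\cdots g(n_k)$ over the solutions in natural numbers of
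\[
n_1=n_2,\qquad \sqrt{n_1}+\sqrt{n_2}=\sqrt{n_3},\qquad
\sqrt{n_1}+\sqrt{n_2}=\sqrt{n_3}+\sqrt{n_4},
\]
respectively. These series converge by Lemma 2 below, and we define the positive constants
\[
C_2=\frac{c_2}{6\pi^2},\qquad C_3=\frac{3c_3}{28\pi^3},\qquad C_4=\frac{3c_4}{64\pi^4}.
\]
Throughout, $\e>0$ is arbitrarily small and may change from line to line. Implied constants may depend on it.

\begin{theorem}
For $X\ge2$,
\[
\int_1^X(\D(x)-\tfrac14)^3\dx=C_3X^{7/4}+O(X^{7/5+\e}), \tag{1.2}
\]
and
\[
\int_1^X\D^3(x)\dx=C_3X^{7/4}+\tfrac34C_2X^{3/2}+O(X^{7/5+\e}). \tag{1.3}
\]
\end{theorem}

\begin{theorem}
For $X\ge2$,
\[
\int_1^X\D^4(x)\dx=C_4X^2+O(X^{13/7+\e}). \tag{1.4}
\]
\end{theorem}

Since $13/7<15/8<23/12$, this contains Theorem 2 of [3] and its later improvements. Theorem 3 of [3] comes out of the same estimates.

\begin{theorem}
Fix $0<\sigma<\frac13$. The formula
\[
\int_X^{X+H}\D^k(x)\dx=C_k\bigl((X+H)^{1+k/4}-X^{1+k/4}\bigr)\bigl(1+O_\sigma(X^{-\sigma/5})\bigr) \tag{1.5}
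\]
holds for $k=3$ when $X^{7/12+\sigma}\le H\le X$, and for $k=4$ when $X^{2/3+\sigma}\le H\le X$.
\end{theorem}

We use two known facts about $\D(x)$, both of which are also used in [3]. Let
\[
V_y(x)=\frac{x^{1/4}}{\pi\sqrt2}\sum_{n\le y}g(n)\cos(4\pi\sqrt{nx}-\tfrac14\pi).
\]
The first is the truncated Vorono\"\i\ formula [2, Chapter 3],
\[
\D(x)=V_y(x)+O(x^\e+x^{1/2+\e}y^{-1/2})\qquad(1\le y\le x^7). \tag{1.6}
\]
The second, needed only for the cube, is T. Meurman's refinement [7, Lemma 3]. If $\|x\|$ is the distance from $x$ to the nearest integer, then in the normalization (1.1) it reads
\[
\D(x)=\tfrac14+V_y(x)+O(x^{-1/4})\qquad(x\ll y\le x^7,\ \|x\|\gg x^{5/2}y^{-1/2}). \tag{1.7}
\]

In [3] both (1.7) and (1.2) are printed without the constant $\frac14=\zeta^2(0)$. It cannot be dropped from (1.7). Indeed, Vorono\"\i\ showed that $\int_X^{2X}\D(x)\dx=\frac14X+O(X^{3/4})$ (see [11, Section 2.1]), whereas termwise integration gives $\int_X^{2X}V_y(x)\dx\ll X^{3/4}$ uniformly in $y$. So Theorem 1 of [3] has to be read as (1.2), that is, with $\frac14$ counted as part of the main term of $\sum_{n\le x}d(n)$. For the function (1.1) itself the correct form is (1.3). The other two theorems are not affected.

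The difficulty in these problems is to count small nonzero sums of square roots. In [3] this is done in a chain of lemmas resting on van der Corput's method and on Huxley's results about integer points near curves. Moment bounds derived from large values of $\D(x)$ are also used there, as is the theorem of [8] for short intervals. None of these tools is needed here. Our count uses one algebraic identity, the bound $d(n)\ll n^\e$, and the integer points of a parallelogram.

Section 2 contains this count. In Section 3 we integrate the powers of $V_y(x)$ and deduce Theorem 1. Theorems 2 and 3 follow in Sections 4 and 5 from other choices of the parameters.

\medskip
\noindent\textbf{Remarks on sources.} The expansion of the powers of Vorono\"\i's sum and the treatment of the main terms go back to Tsang [9]. Lemma 2 is known (see [9], [10]), and the bound $\delta\gg K^{-7/2}$ in (2.6) is [9, Lemma 3]; we reprove both. Setting aside the terms in which all variables are large is the device by which [3] treats the cube. Here it serves for the fourth power too, because Lemma 1 keeps track of the smallest variable. The subtraction leading to (2.7) is Weyl differencing, applied to the solutions themselves instead of to an exponential sum as in [3, Lemma 3]. The identity (2.4) is Heron's, and the norm argument is Liouville's.

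\section{Lemmas on sums of square roots}

In this section $k\in\{2,3,4\}$, $n_1\le\dots\le n_k$ are natural numbers, and
\[
\lambda=\sqrt{n_k}\pm\sqrt{n_{k-1}}\pm\dots\pm\sqrt{n_1}.
\]

\begin{lemma}
Let $1\le N\le K$ and $\delta>0$. Let $W_k(\delta)$ be the sum of $(n_1\cdots n_k)^{-3/4}$ over all choices of the $n_i$ and of the signs such that
\[
N\le n_1<2N,\qquad K\le n_k<2K,\qquad 0<|\lambda|\le\delta.
\]
Then
\[
W_2(\delta)\ll\delta,\qquad W_3(\delta)\ll K^\e N^{1/4}\delta, \tag{2.1}
\]
\[
W_4(\delta)\ll K^\e\bigl((NK)^{1/4}\delta+N^{1/4}\delta^{1/2}+\delta^{2/7}\bigr). \tag{2.2}
\]
\end{lemma}

\noindent\textbf{Proof of Lemma 1.} If $\delta\ge\frac13K^{-1/2}$, then the signs and $n_1,\dots,n_{k-1}$ leave $O(\delta K^{1/2})$ values of $n_k$. Hence
\[
W_k(\delta)\ll\delta K^{1/2}\cdot K^{-3/4}\cdot N^{1/4}K^{(k-2)/4}=\delta N^{1/4}K^{(k-3)/4},
\]
which suffices for each $k$.

From now on let $\delta<\frac13K^{-1/2}$. Every number $\sqrt a\pm\sqrt b$ with integers $0\le b\le a<2K$ is then either zero or greater than $\delta$. Thus $W_2(\delta)=0$, and $|\lambda|$ cannot be a sum of two such numbers.

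For $k=3,4$ call the variables $m\ge n\ge u\ge v$, where $v=0$ if $k=3$. The sign of $\sqrt n$ is negative, since otherwise $\lambda=(\sqrt m\pm\sqrt u)+(\sqrt n\pm\sqrt v)$. So $\lambda=(\sqrt m-\sqrt n)\pm\alpha$ with $\alpha=\sqrt u\pm\sqrt v$. The same observation rules out the sign $+$ before $\alpha$, and also $m=n$ and $\alpha=0$. Therefore
\[
\lambda=\sqrt m-\sqrt n-\alpha,\qquad m>n,\qquad \delta<\alpha<3\sqrt K. \tag{2.3}
\]
In particular $\sqrt m\le3\sqrt n+\delta$, so that $n\gg K$.

The pair $(m,n)$ is determined by $r=m-n$ and $s=2(m+n)$, and
\[
h:=r^2-s\alpha^2+\alpha^4=\lambda(\lambda+2\alpha)(\lambda+2\sqrt n)(\lambda+2\sqrt n+2\alpha). \tag{2.4}
\]
Indeed, both sides equal $((\sqrt m-\sqrt n)^2-\alpha^2)((\sqrt m+\sqrt n)^2-\alpha^2)$. The last three factors in (2.4) are positive, and $r=(\alpha+\lambda)(\sqrt m+\sqrt n)$. Hence, with an absolute constant $c$,
\[
0<|h|\le c\,\delta\alpha K,\qquad 1\le r\ll\alpha K^{1/2}. \tag{2.5}
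\]

\medskip
a) \emph{The case $k=3$.} Here $\alpha^2=n_1$, so $h$ is a nonzero integer. By (2.5) there are $O(\delta NK^{3/2})$ pairs $(r,h)$. Since
\[
r^2-h=n_1(s-n_1)
\]
is a positive integer of size $O(K^2)$, each pair allows $O(K^\e)$ values of $(n_1,s)$. Every solution has weight $O(N^{-3/4}K^{-3/2})$, and (2.1) follows.

\medskip
b) \emph{The case $k=4$.} Put $\eta=3c\,\delta K^{3/2}$, so that $|h|\le\eta\ll K$. Fix $u$, $v$ and $\alpha$, and let $Z$ be the number of solutions $(r,s)$. We may assume that $Z\ge1$. As $\alpha^2=u+v\pm2\sqrt{uv}$, the nonzero number $h$ is either a rational integer or a quadratic integer whose conjugate is $O(K^2)$. In both cases $|h|\gg K^{-2}$, whence
\[
\eta\gg K^{-2},\qquad \delta\gg K^{-7/2}. \tag{2.6}
\]

For a given $r$, (2.5) confines $s$ to an interval of length $2c\,\delta K/\alpha$. If this length is at least $1$, then
\[
Z\ll\alpha K^{1/2}\cdot\delta K/\alpha\ll\eta\ll(K\eta)^{1/2}.
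\]
Otherwise $r$ determines $s$. Take two different solutions $(r,s)$, $(r',s')$ and subtract their values of $h$. The integers $q=s-s'$ and $j=r^2-r'^2\ne0$ satisfy
\[
|q|\le8K,\qquad |j-q\alpha^2|\le2\eta. \tag{2.7}
\]
Each $j\neq0$ comes from $O(K^\e)$ pairs $(r,r')$. So $Z(Z-1)\ll K^\e L$, where $L\ge1$ is the number of all integer points $(q,j)$ in the parallelogram (2.7). In either event
\[
Z\ll K^\e(K\eta+L)^{1/2}. \tag{2.8}
\]

Trivially $L\ll K(\eta+1)$. We claim that
\[
L\ll K(\eta+\eta^{1/2})\qquad\text{if $uv$ is not a square.} \tag{2.9}
\]
If the $L$ points are not collinear, then their convex hull splits into at least $L-2\ge L/3$ lattice triangles, each of area at least $\frac12$. This gives $L\ll K\eta$. If they are collinear, then they are the multiples $t(q,j)$, $|t|\le T$, of a nonzero integer vector, and $L=2T+1$. The quadratic integer $\theta=j-q\alpha^2$ is nonzero because $\alpha^2$ is irrational, and its conjugate is $\theta'=\theta\pm4q\sqrt{uv}$. As $|\theta\theta'|\ge1$ and $T(q,j)$ satisfies (2.7),
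\[
T^2\le|T\theta|\,|T\theta'|\ll\eta K^2.
\]
By (2.6) this yields $L\ll K\eta^{1/2}$, and (2.9) is proved.

We now multiply (2.8) by the weight, which is $O((uv)^{-3/4}K^{-3/2})$, and sum over $u<2K$ and $v<2N$. The sum of $(uv)^{-3/4}$ is $O((NK)^{1/4})$. Its part with $uv$ a square is at most $\sum_{a\ge1}d(a^2)a^{-3/2}\ll1$. Consequently
\begin{align*}
W_4(\delta)&\ll K^{\e-1}\bigl((NK)^{1/4}(\eta^{1/2}+\eta^{1/4})+1\bigr)\\
&\ll K^\e\bigl(N^{1/4}\delta^{1/2}+K^{-1/8}\delta^{1/4}+K^{-1}\bigr).
\end{align*}
If there is any solution at all, then $K^{-1}\ll\delta^{2/7}$ by (2.6). The last two terms in the bracket are then $O(\delta^{2/7})$, and (2.2) follows. \qed

\begin{lemma}
Let $y\ge1$. The sum of $g(n_1)\cdots g(n_k)$ over the solutions of $\lambda=0$ with $n_k>y$ is $O(y^{\e-1/2})$ for $k=2,4$, and $O(y^{\e-1})$ for $k=3$.
\end{lemma}

\noindent\textbf{Proof of Lemma 2.} The square roots of the squarefree numbers are linearly independent over $\mathbb Q$ (Besicovitch [1]). Hence either $k$ is even and the $n_i$ are equal in pairs, or $k\ge3$ and $n_i=a_i^2b$ with a common squarefree $b$. Solutions of the first kind contribute $\ll\sum_{n>y}g^2(n)\ll y^{\e-1/2}$.

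In a solution of the second kind, $a_k$ is fixed by the signs and the other $a_i$, and $a\le a_k\le3a$ with $a=a_{k-1}$. The sums of $a_i^{-3/2}$ for $i\le k-2$ converge, so these solutions contribute
\[
\ll\sum_{a^2b>y/9}(a^2b)^\e a^{-3}b^{-9/4}\ll\sum_{b\ge1}b^{\e-9/4}(y/b)^{\e-1}\ll y^{\e-1}.
\]
This proves the lemma. \qed

\section{Proof of Theorem 1}

We begin with an estimate that serves for all three theorems. Let
\[
X\ge2,\qquad X^{1/2}\le H\le X,\qquad 1\le y\le Q\le X^7,
\]
and put
\[
I=[X,X+H],\qquad \delta=X^{1/2}/H,\qquad V=V_Q(x),\qquad R=V_Q(x)-V_y(x),
\]
\[
M_k=C_k\bigl((X+H)^{1+k/4}-X^{1+k/4}\bigr)\asymp HX^{k/4}.
\]

\begin{lemma}
For $k=2,3,4$ we have
\[
\int_I(V^k-R^k)\dx=M_k+O(HX^{k/4+\e}E_k), \tag{3.1}
\]
where $E_2=y^{-1/2}+\delta$, $E_3=y^{-1}+y^{1/4}\delta$ and
\[
E_4=y^{-1/2}+(yQ)^{1/4}\delta+y^{1/4}\delta^{1/2}+\delta^{2/7}.
\]
\end{lemma}

\noindent\textbf{Proof of Lemma 3.} Multiplying out the cosines gives
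\[
V^k-R^k=\frac{x^{k/4}}{(2\pi\sqrt2)^k}\sum g(n_1)\cdots g(n_k)
\cos\bigl(4\pi\lambda\sqrt x-\tfrac14\pi(e_1+\dots+e_k)\bigr).
\]
Here $\lambda=\sum e_i\sqrt{n_i}$, and the sum runs over $e_i=\pm1$ and $n_i\le Q$ with $\min n_i\le y$.

Consider first the terms with $\lambda=0$. Without the size restrictions they would add up to $(\pi\sqrt2)^{-k}x^{k/4}$ times $\frac12c_2$, $\frac{3}{4\sqrt2}c_3$ or $\frac38c_4$, respectively. (For $k=4$ the terms with exactly three equal signs vanish, since $\cos\frac12\pi=0$.) The integral of this over $I$ is $M_k$. Every term excluded by the restrictions has $\max n_i>y$, so by Lemma 2 the error is covered by the first term of $E_k$.

For $\lambda\ne0$ and real $\varphi$, the trivial bound and an integration by parts give
\[
\int_Ix^{k/4}\cos(4\pi\lambda\sqrt x+\varphi)\dx\ll HX^{k/4}\min(1,\delta/|\lambda|).
\]
Order the $n_i$ and use $d(n_i)\ll X^\e$. Split the ranges of $n_1$, of $n_k$ and of $|\lambda|>\delta$ into $O(\log X)$ dyadic intervals each. The terms with $\lambda\ne0$ then contribute
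\[
\ll HX^{k/4+\e}\max_{N\le y,\ N\le K\le Q}\ \max_{j\ge0}\ 2^{-j}W_k(2^j\delta).
\]
No exponent of $\delta$ in Lemma 1 exceeds $1$, so its bounds give the remaining terms of $E_k$. \qed

\medskip
Suppose now that $y\le X\le Q$. For $x\in I$, (1.6) gives
\[
\D(x)=V+O(X^\e),\qquad R\ll X^\e(X/y)^{1/2},\qquad V\ll X^{1/3+\e}. \tag{3.2}
\]
For the last bound, truncate (1.6) at $X^{1/3}$ and estimate the sum trivially. Lemma 3 with $k=2$ and with $Q$ in place of $y$ shows that
\[
\int_IV^2\dx=M_2+O(X^{1+\e}). \tag{3.3}
\]
Subtracting (3.1) from this we get $\int_IR^2\dx\ll X^\e(HX^{1/2}y^{-1/2}+X)$. By (3.2), therefore,
\[
\int_I|R|^k\dx\ll X^\e(X/y)^{(k-2)/2}\bigl(HX^{1/2}y^{-1/2}+X\bigr)\qquad(k=3,4). \tag{3.4}
\]

To prove Theorem 1, take $Q=X^7$ and write $\D(x)-\frac14=V+F$. Then $F\ll X^\e$ on $I$, and by (1.7) we have $F\ll X^{-1/4}$ outside a subset of measure $O(1)$. So (3.2) and (3.3) give
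\[
\int_I|(V+F)^3-V^3|\dx\ll\int_I(V^2+X^\e)|F|\dx\ll X^{5/4}.
\]
Together with (3.1) and (3.4) this yields, for $1\le y\le X$,
\[
\int_I(\D(x)-\tfrac14)^3\dx=M_3+O\bigl(X^\e(HXy^{-1}+X^{3/2}y^{-1/2}+X^{5/4}y^{1/4})\bigr). \tag{3.5}
\]
By (3.2) we also have $\D^3(x)-(\D(x)-\frac14)^3=\frac34V^2+O(X^{1/3+\e})$, whence
\[
\int_I\D^3(x)\dx=\int_I(\D(x)-\tfrac14)^3\dx+\tfrac34M_2+O(X^{4/3+\e}). \tag{3.6}
\]
For $H=X$ and $y=X^{3/5}$ all these error terms are $O(X^{7/5+\e})$. Summation over dyadic intervals gives (1.2) and (1.3). \qed

\section{Proof of Theorem 2}

Take $H=Q=X$, so that $\delta=X^{-1/2}$. From (3.2) and (3.3),
\[
\int_I|\D^4(x)-V^4|\dx\ll X^\e\int_I(|V|^3+1)\dx\ll X^{11/6+\e}.
\]
Hence (3.1) and (3.4) give, for $1\le y\le X$,
\[
\int_X^{2X}\D^4(x)\dx-M_4\ll X^\e\bigl(X^2y^{-1/2}+X^{7/4}y^{1/4}+X^{13/7}+X^{5/2}y^{-3/2}\bigr).
\]
With $y=X^{3/7}$ the right-hand side is $O(X^{13/7+\e})$. Summation over dyadic intervals gives (1.4). \qed

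\section{Proof of Theorem 3}

For the cube take $y=X^{1/3}$ in (3.5). By (3.6),
\[
\int_I\D^3(x)\dx=M_3+O\bigl(X^\e(HX^{2/3}+X^{4/3})\bigr).
\]
If $H\ge X^{7/12+\sigma}$, the relative error is $\ll X^\e(X^{-1/12}+X^{-\sigma})\ll X^{-\sigma/5}$.

For the fourth power let $H\ge X^{2/3+\sigma}$, so that $\delta\le X^{-1/6-\sigma}$, and take $y=X^{1/3+\sigma}$. In Lemma 3 with $Q=y$ we have $R=0$ and $E_4\ll X^{-\sigma/4}$, so
\[
\int_IV_y^4(x)\dx=M_4\bigl(1+O(X^{\e-\sigma/4})\bigr).
\]
On the other hand, (3.2) and (3.4) with $Q=X$ give
\[
\int_I(\D(x)-V_y(x))^4\dx\ll X^\e\bigl(HX^{3/2}y^{-3/2}+X^2y^{-1}\bigr)\ll M_4X^{-\sigma}.
\]
The triangle inequality in $L^4(I)$ now gives (1.5) for $k=4$. \qed

\end{document}
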